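\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,microtype,enumerate,tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\twoecs}{\ensuremath{\mathsf{2ECS}}}
\newcommand{\twoecm}{\ensuremath{\mathsf{2ECM}}}
\newcommand{\lp}{\textup{(\textsf{2ECS-LP})}}
\newcommand{\bG}{\overline{G}}
\newcommand{\bE}{\overline{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\begin{document}

\title{A Tight $4/3$ Rounding Algorithm for Half-Integral Instances of the
$2$-Edge Connected Spanning Subgraph Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\twoecs$ problem asks for a cheapest $2$-edge connected spanning subgraph of a graph with non-negative edge costs $c$, where no edge may be bought twice. For instances whose cut linear program (LP) has a half-integral optimal solution, the integrality gap is known to be at least $\frac43$, and the best rounding algorithm, due to Azevedo (2024), loses a factor of $\frac53$. The factor $\frac43$ has been achieved for tree augmentation, and for points of the subtour polytope when edges may be doubled.

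We show that the half-integral gap of $\twoecs$ is exactly $\frac43$. From any half-integral feasible solution $x$, our deterministic polynomial-time algorithm computes a $2$-edge connected spanning subgraph of cost at most $\frac43c^Tx$. It applies the splitting-off step of Boyd et al.\ (2020) to small tight sets in place of vertices. As a consequence, in any $3$-edge connected graph we can efficiently find a $2$-edge connected spanning subgraph with at most $\frac79$ of the total cost; the previous algorithmic bound was $\frac78$.
\end{abstract}

\section{Introduction}

In the $2$-edge connected spanning subgraph ($\twoecs$) problem, the input is an undirected graph $\bG=(V,\bE)$ with non-negative edge costs $c$. The task is to buy a cheapest set of edges that keeps $V$ connected after the loss of any one edge. Each edge can be bought at most once. For $X\subseteq V$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and for a vector $x$ and an edge set $D$, let $x(D):=\sum_{e\in D}x_e$. The feasible solutions of $\twoecs$ are the integral points of the following linear program.
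\begin{equation}\tag{\textsf{2ECS-LP}}
\begin{aligned}
\min\quad & \sum_{e\in\bE}c_ex_e\\
\text{subject to}\quad & x(\delta(X))\ge2 && \forall\,\emptyset\subsetneq X\subsetneq V,\\
& 0\le x_e\le1 && \forall\,e\in\bE.
\end{aligned}
\end{equation}
The integrality gap of $\lp$ is at most $2$ \cite{Jain01} and at least $\frac32$ \cite{CKKK08}. The simplest fractional solutions are the \emph{half-integral} ones, with all entries in $\{0,\frac12,1\}$, and even for these the gap has not been determined.

Two results from the 1990s suggest that the answer should be $\frac43$. Cheriyan, Jord\'an, and Ravi \cite{CJR99} proved this bound for half-integral solutions of tree augmentation, the special case in which a spanning tree is available for free. Carr and Ravi \cite{CR98} proved it for the multisubgraph problem ($\twoecm$), in which edges may be doubled, when $x$ is half-integral and $x(\delta(v))=2$ for all $v\in V$. Boyd et al.\ \cite{BCC20} simplified the latter proof and made it algorithmic. They point out that neither their result nor that of Carr and Ravi covers $\twoecs$. Indeed, both treat an edge of value $1$ as two parallel edges, and the output may rely on both copies.

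For arbitrary half-integral solutions of $\lp$, the best known algorithm is that of Azevedo \cite{Aze24}, with a factor of $\frac53$ (see also \cite[Theorem~5.14]{HK26}). Half-integral rounding also has uses beyond half-integral instances: Hommelsheim and Kollenberg \cite{HK26} recently used Azevedo's theorem to beat the factor $2$ on all instances with costs in a bounded range $[1,M]$.

\subsection{Our Work}

We determine the half-integral gap of $\twoecs$ and give an algorithm that attains it.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given an instance $(\bG,c)$ of $\twoecs$ and a half-integral feasible solution $x$ of $\lp$, returns a $2$-edge connected spanning subgraph of $\bG$ of cost at most $\frac43c^Tx$. No smaller factor is possible, even when $x$ is optimal for $\lp$.
\end{theorem}

The algorithm buys every edge of value $1$, and discards edges of value $\frac12$ that account for at least a third of the cost of all such edges. Thus Theorem~\ref{thm:main} is a consequence of the following statement about graphs. Throughout, graphs may have loops and parallel edges, and a graph with one vertex counts as $2$-edge connected.

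\begin{theorem}\label{thm:third}
Let $G=(V,E)$ be a graph, and let $E$ be partitioned into sets $F$ and $L$ such that
\begin{equation}\label{eq:cut}
d(X):=2|\delta(X)\cap F|+|\delta(X)\cap L|\ \ge\ 4\qquad\forall\,\emptyset\subsetneq X\subsetneq V.
\end{equation}
For any costs $c:L\to\mathbb Q$, of either sign, we can find in polynomial time a set $R\subseteq L$ such that
\begin{enumerate}[(i)]
\item $G-R$ is $2$-edge connected; and
\item $c(R)\ge\frac13c(L)$.
\end{enumerate}
\end{theorem}

When $F$ is a spanning tree this is the bound of \cite{CJR99}. When $F=\emptyset$ and $G$ is $4$-regular, it gives the $\frac43$ bound of \cite{CR98,BCC20}.

Our starting point is the inductive step of Boyd et al.\ \cite{BCC20}, which builds on \cite{CR98}. They split off the four edges at a vertex in two pairs and forbid one of the two new edges. A solution of the smaller instance lifts back in one of two ways, according to whether it uses the other new edge. That edge receives the cost, possibly negative, that makes the two lifts equally good. There is only one recursive call, and solutions are never glued along cuts.

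This step does not apply directly at a vertex incident with $F$, since an edge of $F$ cannot be treated as two independent edges. We apply it to sets of two or four vertices that are left by exactly four edges, all in $L$. Deleting the forbidden edge may violate \eqref{eq:cut}, so we repair the instance at both of its ends, typically by moving a neighboring edge from $L$ to $F$. Two observations make this work. First, inside a suitable minimal set $S$ with $d(S)=4$, all violated cuts are local, so local repairs suffice. Second, a counting argument shows that somewhere in $S$ the gain from the deletion pays for both repairs. Section~\ref{sec:red} develops the reductions, and Section~\ref{sec:algo} shows that one of them always applies.

Section~\ref{sec:app} gives applications without any half-integrality assumption. We find in polynomial time a $2$-edge connected spanning subgraph with at most $\frac79$ of the total cost in a $3$-edge connected graph, and at most $\frac23$ in a $4$-edge connected graph (Theorem~\ref{thm:uniform}). Combining Theorem~\ref{thm:third} with the method of \cite{HK26}, we extend the factor $\frac43$ to all feasible $x$ whose non-zero entries are at least $\frac12$ (Theorem~\ref{thm:general}). We also improve the factor of \cite{HK26} for costs in $[1,M]$ from $2-\frac1{5M+3}$ to $2-\frac1{2M+1}$ (Corollary~\ref{cor:bounded}). We do not improve the bound on the gap of $\lp$ for general instances.

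\subsection{Related Work}

Khuller and Vishkin \cite{KV94} gave a $2$-approximation algorithm for $\twoecs$, and Jain \cite{Jain01} obtained this factor for general survivable network design. Iglesias and Ravi \cite{IR17} extended the result of \cite{CJR99}: a fractional tree augmentation whose non-zero entries are at least $\alpha$ can be rounded within a factor of $\frac2{1+\alpha}$. For strongly connected spanning subgraphs of digraphs, the half-integral gap is $\frac32$ \cite{HKR20}.

For a $3$-edge connected graph, Boyd and Legault \cite{BL17} showed that the everywhere $\frac45$ vector dominates a convex combination of $2$-edge connected spanning subgraphs. Our Lemma~\ref{lem:delete} is related to their step of deleting an edge while keeping its neighbors. Legault \cite{Leg17} lowered the constant to $\frac79$; applied to the support of $x$, his theorem can be used to bound the half-integral gap by $\frac{14}9$. Neither proof gives a polynomial-time algorithm, and Haddadan and Newman \cite{HN18} ask how small a constant can be achieved efficiently. They obtain $\frac78$, improving on $\frac89$ \cite{CJR99,HNR17}, and they obtain $\frac{41}{47}$ if edges may be doubled. Fu, Klein, and Koh \cite{FKK26} recently showed how to round a fractionally $3$-edge connected vector to a $2$-edge connected spanning subgraph of no greater cost. This gives the constant $\frac34$ for $4$-edge connected graphs.

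\section{Reductions Inside a Minimal Tight Set}\label{sec:red}

A \emph{network} is a tuple $(G,F,L,c)$ as in Theorem~\ref{thm:third}. We call the edges of $F$ \emph{solid} and give them weight $2$, and we call the edges of $L$ \emph{light} and give them weight $1$. For disjoint $X,Y\subseteq V$, let $d(X,Y)$ be the total weight of the edges between $X$ and $Y$.

A set $X$, and also its cut, is \emph{tight} if $d(X)=4$. Two sets $X,Y$ \emph{cross} if $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $V\setminus(X\cup Y)$ are all non-empty. The function $d$ is symmetric and submodular, so if two tight sets cross, then their intersection, union and two differences are tight. We say that $X$ \emph{splits} $Y$ if $Y\cap X$ and $Y\setminus X$ are both non-empty. To \emph{shrink} a vertex set is to identify its vertices and discard the edges inside it.

\begin{definition}
A set $R\subseteq L$ is \emph{removable} if $G-R$ is $2$-edge connected. Its \emph{surplus} is $\sigma(R):=3c(R)-c(L)$. A \emph{reduction} consists of a network $(G',F',L',c')$ and a rule that lifts every removable set $R'$ of this network to a removable set $R$ of $(G,F,L,c)$ with $\sigma(R)\ge\sigma'(R')$. The reduction is \emph{proper} if $|L'|<|L|$.
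\end{definition}

Theorem~\ref{thm:third} asks for a removable set of non-negative surplus. In each reduction, edges keep their type and cost unless we say otherwise. To verify lifts, we use the fact that the following operations preserve $2$-edge connectivity: contracting an edge, subdividing an edge, replacing a vertex by a cycle, and adding an open or closed ear.

\subsection{Operations on single edges and vertices}

A \emph{fork} is a vertex incident with exactly one solid edge and two light edges, none of them a loop. The two light edges are \emph{twins} at this fork.

\begin{definition}
A network is \emph{clean} if every light edge has positive cost and lies in a tight cut, $F$ is a forest, and every vertex $v$ with $d(v)=4$ is a fork. In particular, a clean network has no loops.
\end{definition}

\begin{lemma}\label{lem:clean}
Every network can be reduced in polynomial time to a clean network. The reduction adds no light edges, and it adds at most $|L|$ vertices and $|L|$ solid edges.
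\end{lemma}

\begin{proof}
Apply the following rules for as long as possible. Each preserves \eqref{eq:cut} and decreases $2|L|+|F|$.
\begin{enumerate}[(1)]
\item If $e\in L$ has $c_e\le0$, make $e$ solid. Lift by $R:=R'$, so that $\sigma(R)=\sigma'(R')-c_e$.
\item If $e\in L$ has $c_e>0$ and lies in no tight cut, delete $e$. Lift by $R:=R'+e$, so that $\sigma(R)=\sigma'(R')+2c_e$.
\item If $e\in F$ lies on a cycle of solid edges (possibly a loop), or if some vertex is incident only with $e$ and one other solid edge $e'$, contract $e$. Lift by $R:=R'$.
\end{enumerate}
In rule (3), $G-R$ is connected and no edge other than $e$ is a bridge. The edge $e$ lies on the solid cycle, or on every cycle through $e'$, so it is not a bridge either.

Afterwards, each vertex $v$ with $d(v)=4$ is a fork or has four light edges. Replace each vertex of the second kind by two forks $v_1,v_2$ joined by a solid edge, dividing the four light edges evenly between them. Lift by $R:=R'$. To check \eqref{eq:cut}, it suffices to consider a set $X$ with $v_1\in X$ and $v_2\notin X$. Either $X=\{v_1\}$, or $d(X)\ge d(X-v_1)\ge4$. The resulting network is clean.
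\end{proof}

For the rest of this section, the network is clean.

\begin{definition}
A \emph{pair} is a set of two forks that induces a single solid edge. A \emph{square} is a set of four forks that induces a $4$-cycle whose edges are alternately solid and light. An \emph{atom} is a single fork, a pair, or a square. A set is \emph{critical} if it is inclusion-wise minimal among the tight sets that are not atoms.
\end{definition}

Every atom is tight, and the cut of a pair or a square consists of four light edges (see Figure~\ref{fig:atoms}).

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.7pt},s/.style={line width=2pt}]
\node[v] (f) at (0,0.9) {};
\draw[s] (f) -- (0,-0.2);
\draw (f) -- (-0.8,1.5);
\draw (f) -- (0.8,1.5);
\node at (0,-1) {fork};

\node[v] (p1) at (3.5,1.2) {};
\node[v] (p2) at (3.5,0) {};
\draw[s] (p1) -- (p2);
\draw (p1) -- (2.7,1.6) node[left] {$f$};
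\draw (p1) -- (4.3,1.6) node[right] {$p$};
\draw (p2) -- (2.7,-0.4);
\draw (p2) -- (4.3,-0.4);
\node at (3.5,1.55) {$u$};
\node at (3.5,-1) {pair};

\node[v] (a1) at (7.2,1.2) {};
\node[v] (a2) at (8.7,1.2) {};
\node[v] (b1) at (7.2,0) {};
\node[v] (b2) at (8.7,0) {};
\draw[s] (a1) -- (b1);
\draw[s] (a2) -- (b2);
\draw (a1) -- node[above] {$a$} (a2);
\draw (b1) -- node[below] {$b$} (b2);
\draw (a1) -- (6.4,1.6) node[left] {$f$};
\draw (a2) -- (9.5,1.6) node[right] {$q$};
\draw (b1) -- (6.4,-0.4) node[left] {$r$};
\draw (b2) -- (9.5,-0.4) node[right] {$t$};
\node at (7.2,1.55) {$u$};
\node at (7.95,-1) {square};
\end{tikzpicture}
\caption{The three kinds of atoms, with solid edges drawn thick. The labels are used in Section~\ref{sec:repair}, where the positions of $r$ and $t$ may be interchanged.}
\label{fig:atoms}
\end{figure}

\subsection{Operations on a union of two atoms}

\begin{lemma}\label{lem:series}
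If a critical set $S$ is the disjoint union of two atoms $A$ and $B$, then there is a proper reduction.
\end{lemma}

\begin{proof}
Since $A$, $B$ and $S$ are tight, $d(A,B)=2$. If a solid edge joined $A$ and $B$, both would be single forks and $S$ would be a pair. So they are joined by two light edges $e_1,e_2$. Each of $P:=\delta(A)\cap\delta(S)$ and $Q:=\delta(B)\cap\delta(S)$ consists of one solid edge or two light edges. Let $I$ be the set of light edges with both ends in $S$.

Obtain $G'$ by shrinking $A$ and $B$ to vertices $v_A$ and $v_B$, and replacing $e_1,e_2$ by one solid edge $s$. Then \eqref{eq:cut} holds and $L'=L\setminus I$. We define $c'$ at the end of the proof.

If $P$ consists of light edges $p_1,p_2$, let $(P_1,P_2,P_3):=(\{p_1\},\{p_2\},\emptyset)$. Otherwise let all three sets be empty. Define $Q_1,Q_2,Q_3$ in the same way. Call $D\subseteq I$ \emph{$(i,j)$-legal} if
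\begin{itemize}
\item $D\cup P_i\cup Q_j$ has at most one edge at each vertex of $S$; and
\item $D$ has at most one of $e_1,e_2$, at most one edge inside $A$, and at most one edge inside $B$.
\end{itemize}
The empty set is always legal. Let $D_{ij}$ be an $(i,j)$-legal set of maximum cost, and let $\rho_{ij}:=c(D_{ij})$. If $R'$ is removable in $G'$, then $v_A$ and $v_B$ each keep at least two edges, so $R'\cap P=P_i$ and $R'\cap Q=Q_j$ for some $i,j$. We lift by $R:=R'\cup D_{ij}$.

\smallskip\noindent\emph{The set $R$ is removable.}
Let $H:=G-R$. By legality, $H[A]$, $H[B]$ and $H[S]$ are connected, and every vertex of $S$ has degree at least two in $H$. Also, $H/S=(G'-R')/s$ is $2$-edge connected. Hence $H$ is connected. Suppose that $\delta_H(X)=\{e\}$. Then $X$ splits $S$, so $e$ has both ends in $S$. By symmetry, assume that $e$ is not inside $B$. Then $X$ does not split $B$, and after complementing $X$ if necessary, $\emptyset\ne X\cap S\subseteq A$.

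We have $X\ne A$, because $H$ contains an edge of $P$ and one of $e_1,e_2$. If $X\subsetneq A$, then $H[X]$ is a forest whose vertices have degree at least two in $H$, so again two edges would leave $X$. Thus $X\setminus S\ne\emptyset$. At least two edges of $H$ leave $X\setminus S$. None of them is $e$, so they all end in $X\cap S\subseteq A$, and hence they are the two edges of $P$. But then $s$ is the only edge of $G'-R'$ leaving $(X\setminus S)+v_A$, a contradiction.

\smallskip\noindent\emph{Every permutation $\pi$ of $\{1,2,3\}$ satisfies $\sum_i\rho_{i\pi(i)}\ge c(I)$.}
Give color $i$ to the edges of $P_i\cup Q_{\pi(i)}$. It suffices to color $I$ with $1,2,3$ so that its $i$th color class is $(i,\pi(i))$-legal. There are six ways to give distinct colors to $e_1,e_2$. Call one of them \emph{good for $A$} if it extends to the light edges inside $A$ so that these edges have distinct colors and the twins at each fork of $A$ have distinct colors.
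\begin{itemize}
\item If $A$ is a fork, or a pair in which $e_1,e_2$ are twins, all six ways are good.
\item If $A$ is a pair in which $e_1,e_2$ are not twins, say that $e_k$ is the twin of an edge of color $k$ for $k=1,2$. The three ways $(2,1)$, $(2,3)$, $(3,1)$ are good.
\item If $A$ is a square, the four ways that use the color missing from $P$ are good. Indeed, give each of the two light edges inside $A$ a color not used by its two twins. These two colors differ, since all three colors occur in $\delta(A)$.
\end{itemize}
The same counts hold for $B$. The second case cannot apply to both $A$ and $B$, since $S$ would then be a square. So the two counts add up to more than six, and some way is good for both. This gives the required coloring.

\smallskip\noindent\emph{The new costs.}
By LP duality for the $3\times3$ assignment problem, there are numbers $\alpha_i,\beta_j$ with
\[
\alpha_i+\beta_j\le\rho_{ij}\quad\forall\,i,j,\qquad\text{and}\qquad\sum_i\alpha_i+\sum_j\beta_j\ge c(I).
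\]
If $P$ is a solid edge, then $\rho_{ij}$ does not depend on $i$, and we replace each $\alpha_i$ by $\max_k\alpha_k$. Otherwise, set $c'_{p_i}:=c_{p_i}+\alpha_i-\alpha_3$ for $i=1,2$. Treat $Q$ and $\beta$ likewise. Then
\begin{align*}
c(R)&\ge c(R')+\alpha_i+\beta_j=c'(R')+\alpha_3+\beta_3,\\
c(L)-c'(L')&=c(I)-\sum_k(\alpha_k-\alpha_3)-\sum_k(\beta_k-\beta_3)\le3(\alpha_3+\beta_3).
\end{align*}
Therefore $\sigma(R)\ge\sigma'(R')$.
\end{proof}

\subsection{Operations involving deletion and repair}\label{sec:repair}

A critical set is \emph{prime} if it is not the disjoint union of two atoms. Fix a prime set $S$. We have $|S|\ge2$, since every tight vertex is a fork. The \emph{parts} of $S$ are its maximal tight proper subsets, and they are atoms by minimality. A vertex $v\in S$ that lies in no part is \emph{loose}; it has $d(v)\ge5$. A \emph{link} is a light edge that has both ends in $S$ and is not inside a part.

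\begin{lemma}\label{lem:parts}
The parts of a prime set $S$ have the following properties.
\begin{enumerate}[(i)]
\item Distinct parts are disjoint.
\item Every part $A$ has $d(A,V\setminus S)\le1$, and $d(A,B)\le1$ for every other part $B$.
\item If a tight set $X$ splits $S$, then $X$ or $V\setminus X$ is contained in a part.
\end{enumerate}
In particular, if $\{u\}$ is a part, then the solid edge at $u$ leads to a loose vertex.
\end{lemma}

\begin{proof}
If any of the three statements fails, we partition $S$ into two tight sets. These are atoms, which contradicts primality.

(i) Distinct intersecting parts $A,B$ cross, so $A\cup B$ and $B\setminus A$ are tight. By maximality $A\cup B=S$, and we take $A$ and $B\setminus A$.

(ii) If $d(A,V\setminus S)\ge2$, then $d(S\setminus A)=8-2d(A,V\setminus S)\le4$, and we take $A$ and $S\setminus A$. If $d(A,B)\ge2$, then $A\cup B$ is tight and so equals $S$.

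(iii) If $X$ or $V\setminus X$ is a subset of $S$, it is a proper subset and lies in a part. Otherwise $X$ crosses $S$, and we take $S\cap X$ and $S\setminus X$.
\end{proof}

Let $f$ be a light edge that is not inside a part, and let $u\in S$ be an end of $f$. We define an operation, the \emph{repair at $(f,u)$}, to be performed when $f$ is taken out of the graph. It comes with a \emph{loss} $\ell$ and a \emph{credit} $\kappa$. All costs in these definitions are those of the network before the reduction.
\begin{itemize}
\item[(R1)] If $u$ is loose, do nothing. Here $\ell:=0$ and $\kappa:=0$.
\item[(R2)] If $\{u\}$ is a part, let $p$ be the twin of $f$ at $u$. Contract the solid edge at $u$, and lower the cost of $p$ by $c_f$. Here $\ell:=c_f$ and $\kappa:=0$.
\item[(R3)] If the part containing $u$ is a pair, let $p$ be the twin of $f$ at $u$. Make $p$ solid. Here $\ell:=c_p$ and $\kappa:=0$.
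\item[(R4)] If the part $A$ containing $u$ is a square, let $a,b$ be the light edges inside $A$, with $a$ incident with $u$. Let $r,t\in\delta(A)$ be the two twins of $b$, with $c_t\le c_r$. Shrink $A$, lower the cost of $r$ by $c_b$, and make $t$ solid. Here $\ell:=c_a+2c_b+c_t$ and $\kappa:=c_b$.
\end{itemize}
The \emph{gain} of $(f,u)$ is $g(f,u):=c_f+3\kappa-\ell$. In the four cases, it equals
\begin{equation}\label{eq:gain}
c_f,\qquad 0,\qquad c_f-c_p,\qquad c_f+c_b-c_a-\min\{c_r,c_t\}.
\end{equation}

Each of our remaining reductions performs two repairs, never in the same part. They may affect a common edge, so we first lower costs and then make edges solid. Since the original costs are positive, the two repairs decrease the total cost of the light edges by at most the sum of their losses.

We always undo (R4) in the same way. The shrunk vertex is incident only with $t$, $r$, and the fourth edge $q$ of $\delta(A)$, and $t$ is never removed. If $r\in R'$, we replace the vertex by the $4$-cycle $G[A]$. If $r\notin R'$, we replace it by the path $G[A]-b$ and put $b$ into $R$. The ends of this path are the ends of $r$ and $t$ in $A$, so the replacement amounts to subdividing $r$ and $t$. Both outcomes preserve $2$-edge connectivity. Both also contribute exactly $\kappa=c_b$ to $c(R)-c'(R')$: the first through the restored cost of $r$, and the second through $b$.

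\begin{lemma}\label{lem:repair}
Let $\delta(X)$ be a tight cut containing a link $f$. Then $f$ has an end $u$ such that $X$ or $V\setminus X$ lies in a part containing $u$. Moreover, the repair at $(f,u)$ either identifies a vertex of $X$ with a vertex of $V\setminus X$, or makes a light edge of $\delta(X)-f$ solid.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:parts}(iii), we may assume that $X$ lies in a part $A$. Let $u$ be the end of $f$ in $X$. If $A=\{u\}$, the contracted edge is in $\delta(X)$. If $A$ is a pair, then $p\in\delta(X)$. If $A$ is a square, then either $X$ splits $A$, or $X=A$ and $t\in\delta(X)$.
\end{proof}

\begin{lemma}\label{lem:delete}
If a link $f=uu'$ has $g(f,u)+g(f,u')\ge0$, then there is a proper reduction.
\end{lemma}

\begin{proof}
Delete $f$, and perform the repairs at $(f,u)$ and $(f,u')$. Let $\ell,\kappa$ and $\ell',\kappa'$ be their losses and credits. The deletion violates \eqref{eq:cut} only on tight cuts containing $f$, and only by one. By Lemma~\ref{lem:repair}, each such cut either disappears or regains one unit of weight. So we obtain a network.

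Given a removable set $R'$, start with $G'-R'$ and $R:=R'$, and undo the repairs of type (R4). Next, consider each end $v$ of $f$ of type (R2), with solid edge $vz_v$ and twin $p_v$. If both ends are of this type, their twins are distinct by Lemma~\ref{lem:parts}(ii). If $p_v\notin R'$, restore $v$ and $vz_v$ by subdividing $p_v$. There are now three possibilities.
\begin{itemize}
\item If both ends of $f$ are present, put $f$ into $R$.
\item If just one end is missing, say $u$, add the ear $z_u,u,u'$.
\item If both ends are missing, add the ear $z_u,u,u',z_{u'}$.
\end{itemize}
The resulting graph is $G-R$, and it is $2$-edge connected.

Either $f\in R$, or $R'$ contains an edge $p_v$ whose cost was lowered by $c_f$. Hence $c(R)-c'(R')\ge c_f+\kappa+\kappa'$. Since $c(L)-c'(L')\le c_f+\ell+\ell'$,
\[
\sigma(R)-\sigma'(R')\ge2c_f+(3\kappa-\ell)+(3\kappa'-\ell')=g(f,u)+g(f,u')\ge0.\qedhere
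\]
\end{proof}

\subsection{Operations involving splitting-off at an atom}

Let $W$ be a part that is a pair or a square. If $W$ is a pair, two edges of $\delta(W)$ are \emph{opposed at $W$} when they are twins at a fork of $W$. If $W$ is a square, they are \emph{opposed at $W$} when they are twins of different light edges inside $W$. In both cases $\delta(W)$ can be partitioned into two sets of two opposed edges.

For $f\in\delta(W)$, write $g(f,W)$ for the gain of $f$ at its end in $W$. Then
\begin{equation}\label{eq:opposed}
g(f,W)+g(f',W)\ge0\qquad\text{whenever $f,f'$ are opposed at $W$.}
\end{equation}
For a pair, the sum is zero by \eqref{eq:gain}. For a square in which $f$ is a twin of $a$ and $f'$ is a twin of $b$, the two gains are at least $c_f+c_b-c_a-c_{f'}$ and $c_{f'}+c_a-c_b-c_f$.

Edges that are not opposed can be split off. The next lemma is our version of the inductive step of \cite{BCC20}.

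\begin{lemma}\label{lem:split}
Suppose that $S$ has no loose vertex. Let $W$ be a part, and let $f,f'\in\delta(W)$ be distinct links that are not opposed at $W$. Let $u,u'$ be their ends outside $W$. If $g(f,u)+g(f',u')\ge0$, then there is a proper reduction.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:parts}, every part is a pair or a square, and $u,u'$ lie in different parts. Let $h,h'$ be the other two edges of $\delta(W)$, and let $y,y'$ be their ends outside $W$. These two edges are not opposed at $W$ either. If $W$ is a pair, let $D_0:=\{f,f'\}$ and $D_1:=\{h,h'\}$. If $W$ is a square, let $e_f$ be the light edge inside $W$ whose twins are $f,f'$, and let $e_h$ be the one whose twins are $h,h'$. In this case let $D_0:=\{f,f',e_h\}$ and $D_1:=\{h,h',e_f\}$.

In both cases, $D_0$ and $D_1$ partition the light edges that have an end in $W$. Consider all edges with an end in $W$. Removing $D_0$ from them leaves a $y$--$y'$ path through every vertex of $W$, and removing $D_1$ leaves a $u$--$u'$ path through every vertex of $W$.

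Let $G^\circ$ be $G-W$ with a new light edge $e^*=yy'$ of cost
\[
c'_{e^*}:=c(D_1)-c(D_0),
\]
and let $d^\circ$ be its weighted cut function. Obtain $G'$ from $G^\circ$ by the repairs at $(f,u)$ and $(f',u')$, with losses $\ell,\ell'$ and credits $\kappa,\kappa'$. By Lemma~\ref{lem:parts}(ii), neither $h$ nor $h'$ meets the part of $u$ or of $u'$. So the repairs are well defined and do not affect $e^*$.

\smallskip\noindent\emph{The cut condition.}
Let $X$ be a non-empty proper subset of $V\setminus W$ that splits no square shrunk by the repairs. Its cut has weight at least $d^\circ(X)$ in $G'$. We are free to complement $X$ within $V\setminus W$.

First suppose that $X$ contains exactly one of $u,u'$. Assume that $y\in X$, and let $\hat X:=X\cup W$. The cut $\delta(\hat X)$ contains exactly one of $f,f'$, say $f$. It does not contain $h$, and it contains $h'$ exactly when $e^*$ leaves $X$. Thus $d^\circ(X)=d(\hat X)-1$, and we are done unless $\hat X$ is tight. In that case apply Lemma~\ref{lem:repair} to $\hat X$ and $f$. Neither $\hat X$ nor its complement lies in $W$, so the end given by the lemma is $u$. By the choice of $X$, the repair at $(f,u)$ makes an edge of the cut solid, which restores weight $4$.

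Otherwise, assume that $u,u'\in X$. If $X$ contains $y$ or $y'$, then $d^\circ(X)=d(X\cup W)\ge4$. So let $y,y'\notin X$. Then $d^\circ(X)=d(X)-2$, and we must show that $d(X)\ge6$. Every vertex $v\in S$ has $d(v)=4$, so $d$ is even on subsets of $S$. A proper subset of $S$ that meets two parts is not tight, and so its cut has weight at least $6$. If $X\cup S=V$, then $V\setminus X$ is such a subset, as it contains $W$ and $y$ but not $u$. If $X\cup S\ne V$, we use the subset $X\cap S$, which contains $u$ and $u'$ and misses $W$. Submodularity gives
\[
d(X)\ge d(X\cap S)+d(X\cup S)-d(S)\ge6+4-4=6.
\]

\smallskip\noindent\emph{The lift.}
Given a removable set $R'$, start with $G'-R'$ and $R:=R'\setminus\{e^*\}$, and undo the repairs of type (R4). If $e^*\notin R'$, add $D_0$ to $R$; this subdivides $e^*$ into the $y$--$y'$ path through $W$. If $e^*\in R'$, add $D_1$ to $R$; this adds the $u$--$u'$ path through $W$ as an ear. So $R$ is removable.

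By the choice of $c'_{e^*}$, both outcomes satisfy $c(R)-c'(R')=c(D_0)+\kappa+\kappa'$. Moreover,
\[
c(L)-c'(L')\le c(D_0)+c(D_1)-c'_{e^*}+\ell+\ell'=2c(D_0)+\ell+\ell'.
\]
Since $c(D_0)\ge c_f+c_{f'}$, we conclude that
\[
\sigma(R)-\sigma'(R')\ge c(D_0)+(3\kappa-\ell)+(3\kappa'-\ell')\ge g(f,u)+g(f',u')\ge0.\qedhere
\]
\end{proof}

\section{Our Algorithm and the Proof of Theorem~\ref{thm:third}}\label{sec:algo}

The algorithm cleans the network, finds a critical set, applies one proper reduction there, and recurses. Lemma~\ref{lem:series} handles critical sets that are not prime. We now show that a prime set always offers a deletion or a splitting-off.

\begin{lemma}\label{lem:choice}
For every prime set $S$ in a clean network, Lemma~\ref{lem:delete} or Lemma~\ref{lem:split} applies.
\end{lemma}

\begin{proof}
\emph{Case 1: $S$ has a loose vertex.} We find a link with non-negative gain at both ends. Let $m$ be the number of parts that are pairs or squares, let $Y$ be their union, and let $Z:=S\setminus Y$. By \eqref{eq:gain}, all gains at vertices of $Z$ are non-negative.

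If $m=0$, any link will do. A link exists, for otherwise $G[S]$ is a forest of solid edges and
\[
\sum_{v\in S}d(v)\le4(|S|-1)+d(S)=4|S|,
\]
which is impossible when $S$ has a loose vertex.

Let $m\ge1$. All edges leaving $Y$ are light; say that $k$ of them go to $Z$ and $j$ go to $V\setminus S$. The set $Z$ is a proper subset of $S$ containing a loose vertex, so it is not tight. Hence $5\le d(Z)=k+(4-j)$, that is, $k>j$. The number of links with an end in $Y$ is
\[
k+\tfrac12(4m-k-j)=2m+\tfrac12(k-j).
\]
We count the ends of these links that have non-negative gain. There are $k$ of them in $Z$. By \eqref{eq:opposed}, each of the $m$ parts has at least two edges of non-negative gain in its cut, so at least $2m-j$ such ends lie in $Y$. The total of $2m+(k-j)$ exceeds the number of links, so some link is counted twice.

\smallskip
\emph{Case 2: $S$ has no loose vertex.} By Lemma~\ref{lem:parts}, the parts are pairs and squares that partition $S$. Any two parts are joined by at most one link, and each part $A$ has at least three links in its cut. Hence there are two links $h_A,h'_A$ that are opposed at $A$. Name them so that $g(h_A,A)\ge g(h'_A,A)$. By \eqref{eq:opposed}, $g(h_A,A)\ge0$. Let $\varphi(A)$ be the part at the other end of $h_A$.

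We claim that there are distinct parts $W,A,A'$, a link $f$ between $W$ and $A$, and a link $f'$ between $W$ and $A'$, such that
\begin{equation}\label{eq:far}
g(f,A)+g(f',A')\ge0.
\end{equation}
If $\varphi(A)=\varphi(A')$ for some $A\ne A'$, take $f:=h_A$ and $f':=h_{A'}$. Otherwise $\varphi$ is a bijection. Choose $A$ to minimize $g(h_A,A)$, let $f:=h'_A$, and let $W$ be the part at the other end of $f$. Let $A':=\varphi^{-1}(W)$ and $f':=h_{A'}$. We have $A'\ne A$, because only one link joins $A$ and $W$. Then
\[
g(f,A)+g(f',A')\ge g(h'_A,A)+g(h_A,A)\ge0,
\]
which proves the claim.

If $f,f'$ are not opposed at $W$, then Lemma~\ref{lem:split} applies. If they are opposed, then by \eqref{eq:opposed} and \eqref{eq:far} the four gains at the ends of $f$ and $f'$ have a non-negative sum. So Lemma~\ref{lem:delete} applies to $f$ or to $f'$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:third}}
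We find a removable set of non-negative surplus by induction on $|L|$. By Lemma~\ref{lem:clean}, we may assume that the network is clean. If $|V|=1$, there are no edges and we return $\emptyset$. Otherwise $G$ is $2$-edge connected by \eqref{eq:cut} and $F$ is a forest, so there is a light edge, and therefore a tight set. If $|V|=2$, both vertices are forks, and we return the more expensive of the two light edges.

Let $|V|\ge3$. If the tight set just found is an atom, it contains a fork $w$. Then $V-w$ is tight, has at least two vertices, and has a solid edge in its cut, so it is not an atom. In either case some tight set is not an atom, so a critical set exists. Lemma~\ref{lem:series} or Lemma~\ref{lem:choice} now gives a proper reduction. We solve the reduced network recursively and lift its solution, which does not decrease the surplus.

It remains to bound the running time. There are at most $|L|$ proper reductions, each with one recursive call. None of them increases the number of vertices or edges, so by Lemma~\ref{lem:clean} every network that arises has $O(|E|^2)$ edges. A tight cut has at most four edges, so we can list all tight sets, and find a critical one, in polynomial time. The choices in Lemma~\ref{lem:choice} are explicit, and Lemma~\ref{lem:series} optimizes over a set $S$ of at most eight vertices.

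Finally, scale the initial costs to be integers. In Lemma~\ref{lem:series}, take a basic optimal dual solution with $\alpha_3=0$; each of its entries is a signed sum of at most five of the $\rho_{ij}$. Then all costs remain integral, and each reduction multiplies the largest absolute cost by at most a constant. So all numbers have polynomially many bits.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:main}}
Let $F:=\{e:x_e=1\}$, $L:=\{e:x_e=\frac12\}$ and $G:=(V,F\cup L)$. Then $d(X)=2x(\delta(X))$, so \eqref{eq:cut} holds. Theorem~\ref{thm:third} gives a $2$-edge connected spanning subgraph $G-R$ of cost at most
\[
c(F)+\tfrac23c(L)\le\tfrac43\bigl(c(F)+\tfrac12c(L)\bigr)=\tfrac43c^Tx.
\]

For the lower bound we use a standard example from tree augmentation. In $K_4$, give cost $0$ to the three edges at one vertex and cost $1$ to the remaining triangle. The vector with value $1$ on the former edges and $\frac12$ on the triangle is feasible and costs $\frac32$. In any feasible solution, each vertex of the triangle needs total value at least $1$ on its two triangle edges. So this vector is optimal, and every integral solution costs at least $2$.
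\end{proofof}

\section{\boldmath $\twoecs$ for $3$-Edge Connected Graphs and for Bounded Costs}\label{sec:app}

Our first application matches Legault's existence bound \cite{Leg17} with a polynomial-time algorithm. The passage to a half-integral point follows \cite{HN18}, with a $T$-join in the role of their perfect matching.

\begin{theorem}\label{thm:uniform}
Let $G=(V,E)$ be a $3$-edge connected graph with non-negative edge costs $c$. A $2$-edge connected spanning subgraph of cost at most $\frac79c(E)$ can be found in polynomial time. If $G$ is $4$-edge connected, the bound improves to $\frac23c(E)$.
\end{theorem}

\begin{proof}
The second statement is Theorem~\ref{thm:third} with $F=\emptyset$. For the first, let $T$ be the set of vertices of odd degree, and let $F$ be a minimum-cost $T$-join. By Edmonds and Johnson \cite{EJ73}, $F$ can be found in polynomial time, and $c(F)\le c^Ty$ for every $y\ge0$ such that $y(\delta(X))\ge1$ whenever $|X\cap T|$ is odd. The everywhere $\frac13$ vector gives $c(F)\le\frac13c(E)$.

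If $|\delta(X)|=3$, then $|X\cap T|$ is odd, so $F$ meets $\delta(X)$. Thus \eqref{eq:cut} holds with $L:=E\setminus F$, and Theorem~\ref{thm:third} gives a subgraph of cost at most
\[
c(F)+\tfrac23c(L)=\tfrac23c(E)+\tfrac13c(F)\le\tfrac79c(E).\qedhere
\]
\end{proof}

The next two proofs follow Hommelsheim and Kollenberg \cite{HK26}; the only new ingredient is Theorem~\ref{thm:third}. For a feasible solution $x$ of $\lp$, let $E_1:=\{e:x_e=1\}$ and $E_*:=\{e:0<x_e<1\}$. Let $z_e:=\max\{0,2x_e-1\}$ for $e\in E_*$, and $z_e:=0$ otherwise.

\begin{theorem}\label{thm:general}
Given any feasible solution $x$ of $\lp$, we can find in polynomial time a $2$-edge connected spanning subgraph of cost at most
\[
c(E_1)+\frac43\sum_{e\in E_*}c_e\max\{x_e,\tfrac12\}.
\]
This is at most $\frac43c^Tx$ if every non-zero entry of $x$ is at least $\frac12$.
\end{theorem}

\begin{proof}
A family of vertex sets is \emph{uncrossable} if, for any two members $X,Y$, it contains both $X\cap Y$ and $X\cup Y$, or both $X\setminus Y$ and $Y\setminus X$. Given such a family explicitly, the algorithm of Williamson et al.\ \cite{WGMV95} finds in polynomial time an edge set $J$ meeting the cut of every member. It satisfies $c(J)\le2c^Ty$ for every $y\ge0$ that has value at least $1$ on each of these cuts.

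In $(V,E_1\cup E_*)$, shrink each component of $(V,E_1)$. Every cut of the resulting graph has at least three edges. By symmetry and submodularity of the cut function, the sets $X$ whose cut has exactly three edges form an uncrossable family. This family can be listed in polynomial time, and each member has $z(\delta(X))\ge2x(\delta(X))-3\ge1$. So we can find $J\subseteq E_*$ that meets all these cuts and has $c(J)\le2c^Tz$.

Let $F:=E_1\cup J$ and $L:=E_*\setminus J$. A cut of $(V,F\cup L)$ with fewer than three edges consists of two edges of $E_1$, and a cut with three edges meets $F$. Hence \eqref{eq:cut} holds, and Theorem~\ref{thm:third} gives a subgraph of cost at most
\[
c(E_1)+\tfrac23c(E_*)+\tfrac13c(J)\le c(E_1)+\tfrac23\sum_{e\in E_*}c_e(1+z_e).
\]
The result follows, since $1+z_e=2\max\{x_e,\frac12\}$ for $e\in E_*$.
\end{proof}

\begin{corollary}\label{cor:bounded}
If all edge costs lie in $[1,M]$, we can find in polynomial time a $2$-edge connected spanning subgraph of cost at most $2-\frac1{2M+1}$ times the optimal value of $\lp$.
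\end{corollary}

\begin{proof}
Let $x$ be a basic optimal solution, and let $\gamma:=c(E_1)+c^Tz$ and $\Delta:=\sum_{e\in E_*}\max\{0,\frac12-x_e\}$. A basic solution has $|E_*|\le2|V|-1$ (see \cite{Jain01} or \cite[Lemma~5.11]{HK26}). Together with
\[
|V|\le x(\bE)=|E_1|+\tfrac12|E_*|+\tfrac12z(E_*)-\Delta,
\]
this gives $\Delta\le|E_1|+\frac12z(E_*)\le c(E_1)+\frac12c^Tz$. So the subgraph $H_1$ from Theorem~\ref{thm:general} satisfies
\[
c(H_1)\le\tfrac43c^Tx-\tfrac13c(E_1)+\tfrac43M\Delta\le\tfrac43c^Tx+\tfrac{4M-1}3\,\gamma.
\]

Next, buy all edges with $x_e>\frac12$, set their costs to zero, and run Jain's algorithm \cite{Jain01}, which pays at most twice the LP optimum. This gives a $2$-edge connected spanning subgraph $H_2$ with
\[
c(H_2)\le\sum_{e:\,x_e>1/2}c_e+2\sum_{e:\,x_e\le1/2}c_ex_e=2c^Tx-\gamma.
\]
We return the cheaper of the two subgraphs. Its cost is at most
\[
\frac{3c(H_1)+(4M-1)c(H_2)}{4M+2}\le\frac{8M+2}{4M+2}\,c^Tx=\Bigl(2-\frac1{2M+1}\Bigr)c^Tx.\qedhere
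\]
\end{proof}

\end{document}
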